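\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Bor}{\mathcal{B}}
\newcommand{\HS}{\mathcal{H}_{\mathrm S}}
\newcommand{\ZAL}{\mathcal{Z}_{\mathrm{AL}}}
\newcommand{\Nk}{\mathsf{N}}
\newcommand{\oL}{\mathsf{L}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\oT}{\mathsf{T}}
\newcommand{\oK}{\mathsf{K}}
\newcommand{\vl}{{\vec\lambda}}
\newcommand{\bx}{{\square}}
\newcommand{\glN}{\widehat{\mathfrak{gl}}_N}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\col}{col}

\title{Shakirov's Equation and Affine Laumon Space:\\
A Proof by Hall--Littlewood Polynomials}
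\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Awata, Hasegawa, Kanno, Ohkawa,
Shakirov, Shiraishi and Yamada that the affine Laumon partition function solves
Shakirov's non-stationary difference equation. We compute one torus integral of
a rational function in two ways. When the torus is shrunk, the residues give the
partition function. When the integrand is expanded in Hall--Littlewood
polynomials, deleting the first column of each partition gives the equation.
The masses stay generic, and neither $R$-matrices nor Jackson integrals are
needed. The argument is the same for every rank, so it also proves the $\glN$
generalization conjectured by the same authors.
\end{abstract}

\section{Introduction}

Shakirov's non-stationary difference equation \cite{Sh} is a $q$-analogue of the
BPZ equation for a conformal block with one degenerate field. In the gauge of
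\cite{I}, where it is identified with a quantized discrete Painlev\'e~VI
equation, it reads
\begin{equation}\label{Sh-eq}
\Psi=\HS\,T_{qtQ,x}^{-1}T_{t,\Lambda}^{-1}\,\Psi,
\end{equation}
with
\begin{align}
\HS&=\frac{1}{\varphi(qx)\varphi(\Lambda/x)}\cdot\Bor\cdot
\frac{\varphi(\Lambda)\varphi(q^{-1}d_1d_2d_3d_4\Lambda)}
{\varphi(-d_1x)\varphi(-d_2x)\varphi(-d_3\Lambda/x)\varphi(-d_4\Lambda/x)}\notag\\
&\quad\times\Bor\cdot\frac{1}{\varphi(q^{-1}d_1d_2x)\varphi(d_3d_4\Lambda/x)}.
\label{HS}
\end{align}
Here $\Psi$ is a formal power series in $x$ and $\Lambda/x$, and
$\varphi(z)=(z;q)_\infty$. The operator $T_{c,z}$ replaces $z$ by $cz$, and the
$q$-Borel transformation $\Bor$ multiplies $x^n\Lambda^m$ by $q^{n(n+1)/2}$.

Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada conjectured in
\cite{I}, and proved in \cite[Theorem~1.3]{II}, that \eqref{Sh-eq} is solved by
the $K$-theoretic partition function of the affine Laumon space. Their proof
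first tunes two masses to $q^{-m}$ and $q^{-n}$. It then matches the Hamiltonian
with an $R$-matrix, using \cite{Ros}, and the partition function with a Jackson
integral of symmetric Selberg type. The difference equation itself comes from
Ito's theorem on such integrals \cite{Ito}, and generic masses are recovered by
interpolation. Our purpose is to give a direct proof which needs none of these
steps. Besides the residue theorem and elementary $q$-binomial identities, it
uses three textbook facts on Hall--Littlewood polynomials: the Cauchy identity,
the Pieri rule and orthogonality.

It costs nothing to work with $\glN$ for any $N\ge2$. Indices of the parameters
below are read modulo $N$. Put $[u]=u^{-1/2}-u^{1/2}$ and
$[u;q]_n=[u][qu]\cdots[q^{n-1}u]$. The orbifolded Nekrasov factor of
\cite{I,II,III} is
\begin{equation}\label{Nek}
\Nk^{(k)}_{\lambda,\mu}(u)=
\prod_{\substack{j\ge i\ge1\\ j-i\equiv k}}
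[uq^{\lambda_{j+1}-\mu_i}\kappa^{j-i};q]_{\lambda_j-\lambda_{j+1}}
\prod_{\substack{i\ge j\ge1\\ j-i-1\equiv k}}
[uq^{\lambda_j-\mu_i}\kappa^{j-i-1};q]_{\mu_i-\mu_{i+1}},
\end{equation}
with congruences modulo $N$. Let $\vl=(\lambda^{(1)},\dots,\lambda^{(N)})$ be a
tuple of partitions. A box in row $r$ of $\lambda^{(j)}$ has \emph{color}
$j+r-1\in\bbZ/N\bbZ$, and $k_i(\vl)$ is the number of boxes of color~$i$. The
affine Laumon partition function is
\begin{equation}\label{Z}
\sum_{\vl}\ \prod_{i,j=1}^N
\frac{\Nk^{(j-i)}_{\varnothing,\lambda^{(j)}}(u_i/v_j)\,
\Nk^{(j-i)}_{\lambda^{(i)},\varnothing}(v_i/w_j)}
{\Nk^{(j-i)}_{\lambda^{(i)},\lambda^{(j)}}(v_i/v_j)}
\ \prod_{i=1}^N\mathsf{x}_i^{k_i(\vl)}.
\end{equation}
As in \cite[Section~4]{II}, $\ZAL$ denotes this series for $N=2$,
$\kappa=t^{-1/2}$ and
\begin{gather}
(u_1,u_2)=\Bigl(\frac{qQ}{d_3},\frac{q\kappa}{d_1}\Bigr),\qquad
(v_1,v_2)=\Bigl(1,\frac Q\kappa\Bigr),\qquad
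(w_1,w_2)=\Bigl(\frac1{d_2},\frac{Q}{\kappa d_4}\Bigr),\notag\\
\mathsf{x}_1=-\frac{\sqrt{Qd_1d_2}}{\kappa}\,x,\qquad
\mathsf{x}_2=-\sqrt{\frac{d_3d_4}{q^2Q}}\,\frac\Lambda x.\label{spec2}
\end{gather}
For general $N$ we take masses $a_i$, $b_i$, put $\sigma_i=\kappa v_i/v_{i+1}$,
and let $\psi$ denote \eqref{Z} with
\begin{equation}\label{specN}
u_{i+1}=\frac{q\kappa v_i}{b_i},\qquad w_i=\frac{v_i}{a_i},\qquad
\mathsf{x}_i=\sqrt{\frac{a_ib_i}{q\sigma_i}}\;x_i.
\end{equation}
Write $x^k=\prod_ix_i^{k_i}$ for $k\in\bbZ_{\ge0}^N$, and set
\[
\Lambda=x_1\cdots x_N,\qquad p=\sigma_1\cdots\sigma_N=\kappa^N,\qquad
\Delta(k)=\frac12\sum_i(k_i-k_{i-1})^2.
\]
On power series in $x_1,\dots,x_N$ we have the operators
\begin{gather}
\oL x^k=\frac{x^k}{\prod_i\varphi(q^{k_{i-1}-k_i}x_i)},\qquad
\oR x^k=x^k\prod_i\varphi(a_ib_iq^{k_i-k_{i-1}}x_i),\notag\\
\oC=\prod_i\frac1{\varphi(a_ix_i)\varphi(b_ix_i)},\qquad
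\oT=\prod_iT_{\sigma_i,x_i},\qquad \Delta x^k=\Delta(k)x^k.\label{ops}
\end{gather}
The $\glN$ equation proposed in \cite{III} is
\begin{equation}\label{glN-eq}
\oL F=\oC\,\oR\,q^{\Delta}\,\oT F,\qquad F:=q^{-\Delta/2}\psi.
\end{equation}

Each coefficient of \eqref{glN-eq} is an identity of rational functions of the
parameters (see Lemma~\ref{lem:W}). We may therefore assume in the proof that
\begin{equation}\label{range}
\begin{gathered}
0<q<1,\qquad 0<\kappa<v_i<1,\qquad a_i,b_i>0,\\
q,\kappa,v_1,\dots,v_N\ \text{are multiplicatively independent}.
\end{gathered}
\end{equation}
Our tool is the following integral. Put
\[
\zeta(u)=\frac{1-qu}{1-u},\qquad
\omega_n(z)=\frac1{n!\,(1-q)^n}\prod_{\alpha\ne\beta}\frac1{\zeta(z_\alpha/z_\beta)}
\prod_{\alpha=1}^n\frac{dz_\alpha}{2\pi\sqrt{-1}\,z_\alpha}.
\]
For $k\in\bbZ_{\ge0}^N$ take variables $z_i=(z_{i,1},\dots,z_{i,k_i})$ of color
$i$. For functions $f=(f_1,\dots,f_N)$ define
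\begin{equation}\label{I}
I_k^\rho[f]=\int_{|z_{i,\alpha}|=\rho}\ \prod_{i=1}^N\Bigl(\omega_{k_i}(z_i)
\prod_\alpha f_i(z_{i,\alpha})
\prod_{\alpha,\beta}\zeta(\kappa z_{i,\alpha}/z_{i+1,\beta})\Bigr).
\end{equation}
We set $J_k=I_k^1[f^\varnothing]$ and $J=\sum_kJ_kx^k$, where
\begin{equation}\label{f0}
f_i^\varnothing(z)=\frac{g_i(z)}{(1-v_i/z)(1-q\kappa z/v_{i+1})},\qquad
g_i(z)=\Bigl(1-\frac{a_iz}{v_i}\Bigr)\Bigl(b_i-\frac{v_i}z\Bigr).
\end{equation}
Expanding the integrand in Hall--Littlewood polynomials gives a difference
equation.

\begin{Theorem}[Theorem \ref{thm:rec}]
We have $J=\oC\,\oR\,\oT\,\oK J$, where $\oK$ is the operator \eqref{K}.
\end{Theorem}

Shrinking the torus to the origin gives the partition function.

\begin{Theorem}[Theorem \ref{thm:res}]
We have $J=(p\Lambda;p)_\infty^{-1}\,\oL F$.
\end{Theorem}

The $q$-binomial theorem shows that $\oK\oL=(1-\Lambda)^{-1}q^\Delta$, so $J$
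can be eliminated.

\begin{Theorem}\label{thm:N}
The equation \eqref{glN-eq} holds for every $N\ge2$ and generic parameters.
\end{Theorem}

This is \cite[Conjecture~1.6]{III}, with the Hamiltonian in the normal ordered
form of \cite[Definition~1.4]{III}. Our $a_i$, $b_i$, $v_i$ are called
$\overline d_i$, $d_i$, $b_i$ there, and the cases $N\ge3$ are left open. The
case $N=2$ gives the main theorem of \cite{II}.

\begin{Theorem}\label{thm:main}
For generic $q$, $t$, $Q$, $d_1,\dots,d_4$, the series $\Psi=\ZAL$ satisfies
\eqref{Sh-eq}.
\end{Theorem}

Several ingredients come from earlier work. The integral \eqref{I} is the
chainsaw quiver version of the usual contour integral of instanton counting
\cite{Nek}. In the case without a defect it is evaluated by iterated residues in
\cite{FM}, and related integrals for affine Laumon spaces are used in
\cite{Neg}. We move all contours together, in the spirit of the contour shifts
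of \cite{HO}, which also takes care of the pole at the origin. Factors of the
same shape as those in Theorem~\ref{thm:res} occur in a wall-crossing formula
conjectured by Ohkawa and Shiraishi \cite{OS}. Lemma~\ref{lem:Borel} is due to
Shakirov and Lemma~\ref{lem:War} to Warnaar; we include short proofs of both.
Splitting off one column is the familiar way to get a recursion from a fermionic
sum. Our model was the fermionic recursion in the theory without matter
\cite{FFJMM,BF}. For recent work on the non-stationary equation in that Toda
case, see Di~Francesco and Kedem \cite{DFK}.

Section~\ref{sec:Borel} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:N}.
Section~\ref{sec:HL} derives the equation for $J$. Section~\ref{sec:res}
evaluates $J$ by residues and completes the proof. Appendix~\ref{app:Nek}
rewrites the Nekrasov factors in terms of characters, and Appendix~\ref{app:War}
proves Warnaar's identity.

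We write $(u)_n=(u;q)_n$ and $\qb nr=(q)_n/((q)_r(q)_{n-r})$, with the
conventions that $1/(q)_n=0$ for $n<0$ and $\qb nr=0$ unless $0\le r\le n$.
The conjugate of a partition $\lambda$ is $\lambda'$, so its length is
$\lambda_1'$. For $n\in\bbZ$ we put $\tau(n)=n(n+1)/2$, so that
\begin{equation}\label{tau}
\tau(n+r)=\tau(n)+\tau(r)+nr,\qquad \tau(n-r)=\tau(n)+\tbinom r2-nr.
\end{equation}
The $q$-series identities we need \cite[Chapter~1]{GR} are
\begin{gather}
\frac{\varphi(uz)}{\varphi(z)}=\sum_n\frac{(u)_n}{(q)_n}z^n,\qquad
\varphi(z)=\sum_n\frac{q^{\binom n2}(-z)^n}{(q)_n},\qquad
(z)_n=\sum_r\qb nrq^{\binom r2}(-z)^r,\label{qbin}\\
\qb{A+B}{C}=\sum_j\qb Aj\qb B{C-j}q^{(A-j)(C-j)}\qquad(A,B\ge0),\label{Vand}\\
(q^{-m})_n=0\quad(0\le m<n),\qquad (q^{-n})_n=(-1)^nq^{-\tau(n)}(q)_n.\label{neg}
\end{gather}

\section{Shakirov's equation as the case $N=2$}\label{sec:Borel}

\begin{Lemma}[\cite{Sh}]\label{lem:Borel}
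For $n\in\bbZ$ and constants $\alpha$, $\beta$,
\[
\Bor^{-1}\varphi(-q^{n+1}\alpha x)\varphi(-q^{-n}\beta\Lambda/x)\,\Bor\,x^n
=\frac{\varphi(\alpha\beta\Lambda)}{\varphi(\alpha x)\varphi(\beta\Lambda/x)}\,x^n.
\]
\end{Lemma}

\begin{proof}
Expand the left-hand side by \eqref{qbin}. The term
$x^n(\alpha x)^r(\beta\Lambda/x)^s/((q)_r(q)_s)$ comes with $q$ to the power
$\tau(r)+\binom s2+n(r-s)+\tau(n)-\tau(n+r-s)=rs$. The sum over $s$ gives
\[
\frac{x^n}{\varphi(\beta\Lambda/x)}\sum_r\frac{(\beta\Lambda/x)_r}{(q)_r}(\alpha x)^r,
\]
which is the right-hand side by \eqref{qbin}.
\end{proof}

\begin{Proposition}\label{prop:two}
Let $N=2$, $\kappa=t^{-1/2}$, $(v_1,v_2)=(1,Q/\kappa)$ and
\[
(a_1,a_2)=(d_2,d_4),\qquad (b_1,b_2)=(d_1,d_3),\qquad (x_1,x_2)=(-x,-\Lambda/x).
\]
Then
\[
\ZAL=\Bor F,\qquad q^\Delta\oT=\Bor^2\,T_{qtQ,x}^{-1}T_{t,\Lambda}^{-1},\qquad
\HS=\Bor\,\oL^{-1}\oC\,\oR\,\Bor.
\]
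In particular, Theorem~\ref{thm:N} implies Theorem~\ref{thm:main}.
\end{Proposition}

\begin{proof}
We have $(\sigma_1,\sigma_2)=(1/(tQ),Q)$. With $n=k_1-k_2$ we also have
$x_1^{k_1}x_2^{k_2}=(-x)^n\Lambda^{k_2}$ and $\Delta(k)=n^2$. The data
\eqref{spec2} are those of \eqref{specN}, except that $\mathsf{x}_1$ and
$\mathsf{x}_2$ are multiplied by $q^{1/2}$ and $q^{-1/2}$. So $\ZAL$ arises from
$F$ by multiplying each monomial by $q^{n^2/2+n/2}$, which is the first formula.
Both sides of the second formula multiply that monomial by
$q^{n^2}(tQ)^{-n}t^{-k_2}$.

Lemma~\ref{lem:Borel} with $(\alpha,\beta)=(-q^{-n},-q^n)$ and with
$(\alpha,\beta)=(q^{-1}d_1d_2,d_3d_4)$ gives
\[
\Bor^{-1}\varphi(qx)\varphi(\Lambda/x)\,\Bor=\varphi(\Lambda)\,\oL,\qquad
\Bor^{-1}\oR\,\Bor=
\frac{\varphi(q^{-1}d_1d_2d_3d_4\Lambda)}{\varphi(q^{-1}d_1d_2x)\varphi(d_3d_4\Lambda/x)}.
\]
Since $\Lambda$ commutes with $\Bor$, the third formula follows from \eqref{HS}.
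Finally, applying $\Bor\oL^{-1}$ to \eqref{glN-eq} yields \eqref{Sh-eq} for
$\Psi=\Bor F$.
\end{proof}

\section{Difference equation for the integral}\label{sec:HL}

\subsection{Hall--Littlewood polynomials}

Let $P_\lambda(y)=P_\lambda(y_1,\dots,y_n;q)$ be the Hall--Littlewood
polynomial. It is homogeneous of degree $|\lambda|$ and is zero if
$\lambda'_1>n$. Put $h_\lambda=\prod_{j\ge1}(q)_{\lambda'_j-\lambda'_{j+1}}$.
The Cauchy identity \cite[III, (4.4)]{Mac}, the Pieri rule
\cite[III, (3.2)]{Mac} and the orthogonality relation
(\cite[VI.9]{Mac} or \cite[Section~10]{Mac2}) state that
\begin{gather}
\prod_{\alpha,\beta}\zeta(y_\alpha\tilde y_\beta)
=\sum_\lambda h_\lambda P_\lambda(y)P_\lambda(\tilde y),\label{Cauchy}\\
P_\lambda(y)\prod_\alpha(1-uy_\alpha)=\sum_\nu P_\nu(y)\prod_{j\ge1}
(-u)^{\nu'_j-\lambda'_j}\qb{\nu'_j-\nu'_{j+1}}{\nu'_j-\lambda'_j},\label{Pieri}\\
\int P_\lambda(y)P_\mu(y^{-1})\,\omega_n(y)
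=\frac{\delta_{\lambda\mu}}{(q)_{n-\lambda'_1}\,h_\lambda}.\label{orth}
\end{gather}
The last integral is over any torus $|y_1|=\dots=|y_n|$. In \eqref{Cauchy} the
two sets of variables may have different sizes. The following variant of
\eqref{Cauchy} is \cite[Theorem~1.1]{War}, with one set of variables rescaled by
$q$. It is derived from \eqref{Cauchy} and \eqref{Pieri} in
Appendix~\ref{app:War}.

\begin{Lemma}[\cite{War}]\label{lem:War}
With $\langle\lambda,\mu\rangle=\sum_{j\ge1}\tau(\lambda'_j-\mu'_j)$, we have
\[
\frac{\prod_{\alpha,\beta}\zeta(y_\alpha\tilde y_\beta)}
{\prod_\alpha(1-qy_\alpha)\prod_\beta(1-\tilde y_\beta)}
=\sum_{\lambda,\mu}q^{\langle\lambda,\mu\rangle}P_\lambda(y)P_\mu(\tilde y).
\]
\end{Lemma}

\subsection{Deleting the first column}

We first treat a single color, with masses $a,b\ne0$. Put
\[
M_k(\lambda,\mu)=\int P_\lambda(y)P_\mu(y^{-1})
\prod_{\alpha=1}^k(1-ay_\alpha)(b-y_\alpha^{-1})\ \omega_k(y).
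\]
Let $\bar\lambda$ denote $\lambda$ with its first column deleted.

\begin{Lemma}\label{lem:col}
With $l=\lambda'_1$ and $m=\mu'_1$,
\[
\sum_{k\ge0}M_k(\lambda,\mu)x^k=\frac1{\varphi(ax)\varphi(bx)}\sum_{e\ge0}
\frac{(-1)^{l-e}(-ab)^{m-e}q^{(l-e)(m-e)}}{(q)_{l-e}(q)_{m-e}}\,
x^{l+m-e}M_e(\bar\lambda,\bar\mu).
\]
\end{Lemma}

\begin{proof}
Apply \eqref{Pieri} to $P_\lambda(y)$ and to $P_\mu(y^{-1})$, and integrate by
\eqref{orth}. This gives
\begin{equation}\label{MG}
M_k(\lambda,\mu)=\sum_n\frac{b^{k-n}}{(q)_{k-n}}\,G_n(\lambda,\mu),
\end{equation}
where $G_n$ is the finite sum
\[
G_n(\lambda,\mu)=b^n\sum_{\nu:\,\nu'_1=n}\ \prod_{j\ge1}
\frac{(-a)^{\nu'_j-\lambda'_j}(-b)^{\mu'_j-\nu'_j}}{(q)_{\nu'_j-\nu'_{j+1}}}
\qb{\nu'_j-\nu'_{j+1}}{\nu'_j-\lambda'_j}\qb{\nu'_j-\nu'_{j+1}}{\nu'_j-\mu'_j}.
\]
Splitting off the factor $j=1$ and writing $r=\nu'_2$, we get
\[
G_n(\lambda,\mu)=\sum_{r}\frac{(-1)^{l+m}a^{n-l}b^{m-r}}{(q)_{n-l}(q)_{l-r}}
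\qb{n-r}{m-r}G_{r}(\bar\lambda,\bar\mu).
\]
By \eqref{Vand} with $(A,B,C,j)=(l-r,\,n-l,\,m-r,\,e-r)$,
\[
\frac1{(q)_{n-l}(q)_{l-r}}\qb{n-r}{m-r}
=\sum_e\frac{q^{(l-e)(m-e)}}{(q)_{n-l-m+e}(q)_{m-e}(q)_{l-e}(q)_{e-r}};
\]
both sides are zero unless $r\le l\le n$. Now write
$a^{n-l}b^{m-r}=a^{n-l-m+e}(ab)^{m-e}b^{e-r}$ and sum over $r$ by \eqref{MG}:
\[
G_n(\lambda,\mu)=\sum_e\frac{a^{n-l-m+e}}{(q)_{n-l-m+e}}\cdot
\frac{(-1)^{l-e}(-ab)^{m-e}q^{(l-e)(m-e)}}{(q)_{l-e}(q)_{m-e}}\,
M_e(\bar\lambda,\bar\mu).
\]
Insert this in \eqref{MG} and multiply by $x^k$. The sums over $k$ and $n$
produce $1/\varphi(bx)$ and $1/\varphi(ax)$.
\end{proof}

Returning to $N$ colors, we define an operator $\oK$ by
\begin{equation}\label{K}
\oK x^e=\sum_{l\in\bbZ_{\ge0}^N}x^l\prod_i
\frac{(-1)^{l_i-e_i}q^{\tau(l_i-e_{i+1})}}{(q)_{l_i-e_i}}.
\end{equation}

\begin{Theorem}\label{thm:rec}
We have $J=\oC\,\oR\,\oT\,\oK J$.
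\end{Theorem}

\begin{proof}
Put $y_{i,\alpha}=z_{i,\alpha}/v_i$. Apart from the $\omega_{k_i}$ and the $g_i$,
the integrand of $J_k$ is
\[
\prod_i\frac{\prod_{\alpha,\beta}\zeta(\sigma_iy_{i,\alpha}/y_{i+1,\beta})}
{\prod_\alpha(1-q\sigma_iy_{i,\alpha})\prod_\beta(1-1/y_{i+1,\beta})}.
\]
Expand the $i$-th factor by Lemma~\ref{lem:War} with $y=\sigma_iy_i$ and
$\tilde y=y_{i+1}^{-1}$. On the contour these variables have moduli
$\kappa/v_{i+1}<1$ and $v_{i+1}<1$. Hence the expansion, grouped by degree,
converges absolutely and uniformly, and
\begin{equation}\label{Jsum}
J_k=\sum_{\lambda^1,\mu^1,\dots,\lambda^N,\mu^N}\ \prod_i
\sigma_i^{|\lambda^i|}\,q^{\langle\lambda^i,\mu^{i+1}\rangle}\,
M^{(i)}_{k_i}(\lambda^i,\mu^i),
\end{equation}
where $M^{(i)}$ has masses $a_i$, $b_i$. Since $M_k(\lambda,\mu)=0$ for
$|\mu|>|\lambda|+k$, each power of $\kappa$ occurs in finitely many terms. Thus
\eqref{Jsum} is the Taylor series of $J_k$, which is holomorphic in
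$|\kappa|<\min_iv_i$, and we may compute with formal series in $\kappa$.

Let $l_i$ and $m_i$ be the lengths of $\lambda^i$ and $\mu^i$. Then
\[
|\lambda^i|=l_i+|\bar\lambda^i|,\qquad
\langle\lambda^i,\mu^{i+1}\rangle=\tau(l_i-m_{i+1})
+\langle\bar\lambda^i,\bar\mu^{i+1}\rangle.
\]
Multiply \eqref{Jsum} by $x^k$, sum over $k$, and apply Lemma~\ref{lem:col} to
each color. In a nonzero term, $\bar\lambda^i$ and $\bar\mu^i$ have length at
most $e_i$, and $e_i\le\min(l_i,m_i)$. We may therefore let $\bar\lambda^i$ and
$\bar\mu^i$ run over all partitions, independently of $l$ and $m$. By
\eqref{Jsum}, this sum is $J_e$. With $s=m-e$ we obtain
\[
J=\oC\sum_{e,l,s}J_e\,x^{l+s}\prod_i
\frac{(-1)^{l_i-e_i}\sigma_i^{l_i}(-a_ib_i)^{s_i}}{(q)_{l_i-e_i}(q)_{s_i}}\,
q^{(l_i-e_i)s_i+\tau(l_i-e_{i+1}-s_{i+1})}.
\]
By \eqref{tau}, the total exponent of $q$ is
\[
\sum_i\Bigl(\tau(l_i-e_{i+1})+\tbinom{s_i}2+s_i(l_i-l_{i-1})\Bigr).
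\]
So the sum over $s$ gives $\prod_i\varphi(a_ib_iq^{l_i-l_{i-1}}x_i)$, and the
right-hand side is $\oC\,\oR\,\oT\,\oK J$.
\end{proof}

\section{Affine Laumon partition function as a sum of residues}\label{sec:res}

\subsection{Adding one box}

For a finite integer combination $\chi=\sum_un_uu$ of monomials, put
\[
\chi^*=\sum_un_uu^{-1},\qquad \det\chi=\prod_uu^{n_u},\qquad
E[\chi]=\prod_u(1-u)^{-n_u}.
\]
The last is defined if $\chi$ has no constant term. The \emph{content} of the
box $\bx$ in row $r$ and column $c$ of the $j$-th diagram is
$z_\bx=v_jq^{c-1}\kappa^{r-1}$. By \eqref{range}, the contents of all possible
boxes are distinct, lie in $(0,1)$ and accumulate only at $0$. They decrease
along rows and columns. Write $\col\bx$ for the color of $\bx$, let $V_i$ be the
sum of the contents of the boxes of color $i$ in $\vl$, and put
\begin{gather*}
\Theta_\vl=\sum_i\Bigl(v_iV_i^*+\frac{q\kappa}{v_{i+1}}V_i
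-(1-q)V_i(V_i^*-\kappa V_{i+1}^*)\Bigr),\\
W(\vl)=E[\Theta_\vl]\prod_{\bx\in\vl}g_{\col\bx}(z_\bx).
\end{gather*}
The next lemma restates the definition \eqref{Z}. It is checked in
Appendix~\ref{app:Nek}.

\begin{Lemma}\label{lem:W}
$\Theta_\vl$ has no constant term, and $F=\sum_\vl W(\vl)\,x^{k(\vl)}$.
\end{Lemma}

Suppose that some variables in the integrand of $J_k$ are frozen at the contents
of $\vl$. Each remaining variable $z$ of color $i$ then carries the factor
\begin{equation}\label{flam}
f_i^\vl(z)=f_i^\varnothing(z)\,
\frac{\prod_{\col\bx=i-1}\zeta(\kappa z_\bx/z)\prod_{\col\bx=i+1}\zeta(\kappa z/z_\bx)}
{\prod_{\col\bx=i}\zeta(z_\bx/z)\zeta(z/z_\bx)},
\end{equation}
where the products are over boxes of $\vl$.

\begin{Lemma}\label{lem:box}
Let $\rho\le1$ be smaller than the content of every box of $\vl$.
\begin{enumerate}
\item[\rm(i)] $f_i^\vl$ is regular at $0$, with value
$q^{k_{i-1}(\vl)-k_i(\vl)}$.
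\item[\rm(ii)] Every pole of $f_i^\vl$ in $|z|\le\rho$ is simple, and is the
content of a box of color $i$ addable to $\vl$.
\item[\rm(iii)] If $\bx$ is an addable box of color $i$ with $z_\bx<\rho$, then
\[
\frac{W(\vl)}{1-q}\Res_{z=z_\bx}f_i^\vl(z)\frac{dz}z=W(\vl+\bx).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\zeta(u)=E[(1-q)u]$, we have
\begin{equation}\label{fA}
f_i^\vl(z)=g_i(z)\,E[A_i/z+q\kappa zA_{i+1}^*],\qquad
A_i=v_i-(1-q)(V_i-\kappa V_{i-1}).
\end{equation}

(i) The coefficients of $A_i$ add up to $1$, so $E[A_i/z]\sim-z/\det A_i$ as
$z\to0$. Moreover, $\det A_i=v_iq^{k_i(\vl)-k_{i-1}(\vl)}$ and
$g_i(z)\sim-v_i/z$.

(ii) For a single partition, summing along rows gives
\[
1-(1-q)(1-\kappa)\sum_{(r,c)\in\lambda}q^{c-1}\kappa^{r-1}
=q^{\lambda_1}+\sum_{r:\,\lambda_r>\lambda_{r+1}}\kappa^r(q^{\lambda_{r+1}}-q^{\lambda_r}).
\]
Take $\lambda=\lambda^{(j)}$, multiply by $v_j$ and sum over $j$. Collecting the
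monomials $v_jq^c\kappa^r$ with $j+r\equiv i$, we get
\[
A_i=\sum_{\substack{\bx\ \text{addable}\\ \col\bx=i}}z_\bx
-q\kappa\sum_{\substack{\bx\ \text{removable}\\ \col\bx=i-1}}z_\bx.
\]
Hence the poles of $E[A_i/z]$ are as stated. The poles of
$E[q\kappa zA_{i+1}^*]$ are at $z_\bx/(q\kappa)$ with $\bx$ addable. For such a
box, either $z_\bx=v_j$ for some $j$, or $z_\bx$ is $q$ or $\kappa$ times the
content of a box of $\vl$. In both cases $z_\bx/(q\kappa)>\rho$.

(iii) Replacing $V_i$ by $V_i+z_\bx$ in $\Theta_\vl$, and using $N\ge2$, we find
\[
\Theta_{\vl+\bx}=\Theta_\vl+q+(A_i/z_\bx-1)+q\kappa z_\bx A_{i+1}^*.
\]
Taking the residue deletes the factor $(1-z_\bx/z)^{-1}$ from \eqref{fA}, which
accounts for the term $-1$. Applying $E$ proves the claim.
\end{proof}

\subsection{Shrinking the torus}

\begin{Theorem}\label{thm:res}
We have $J=(p\Lambda;p)_\infty^{-1}\,\oL F$.
\end{Theorem}

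\begin{proof}
Fix $k$, and put $I_n^\rho=0$ if some $n_i$ is negative. For $0<\rho\le1$ not
equal to any content, consider the finite sum
\[
S(\rho)=\sum_{\vl:\ z_\bx>\rho\ \text{for all}\ \bx\in\vl}
W(\vl)\,I^\rho_{k-k(\vl)}[f^\vl].
\]
Then $S(1)=J_k$. We claim that $S$ is constant.

It suffices to compare radii $\rho_-<\rho_+$ such that
$\rho_-/\rho_+>\max(q,\kappa)$ and at most one content $z_\bx$ lies between
them. The two-variable factors of \eqref{I} have no poles as long as all
variables stay in the annulus $\rho_-\le|z|\le\rho_+$. In the term $\vl$ of
$S(\rho_+)$, move the variables to the inner circle one at a time. By
Lemma~\ref{lem:box}(ii), no pole is met unless such a box $\bx$ exists and is
addable to $\vl$. In that case let $i=\col\bx$ and $n=k-k(\vl)$. Each of the
$n_i$ variables of color $i$ leaves a residue at $z_\bx$. In this residue the
other variables carry the factors $f^{\vl+\bx}$. These have no pole in the
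annulus, because the new factor $1/(\zeta(z_\bx/z)\zeta(z/z_\bx))$ in
\eqref{flam} cancels the pole of $f_i^\vl$ at $z_\bx$. So the other variables
move freely to the inner circle, and the $n_i$ residues are equal. Taking into
account the constant $1/(n_i!\,(1-q)^{n_i})$ in $\omega_{n_i}$, we get from
Lemma~\ref{lem:box}(iii)
\[
W(\vl)\,I_n^{\rho_+}[f^\vl]=W(\vl)\,I_n^{\rho_-}[f^\vl]
+W(\vl+\bx)\,I^{\rho_-}_{k-k(\vl+\bx)}[f^{\vl+\bx}].
\]
A tuple occurs in $S(\rho_-)$ but not in $S(\rho_+)$ exactly when $\bx$ is its
box of smallest content. That box is removable, so these tuples are precisely
the $\vl+\bx$ just obtained, each once. This proves the claim.

Now let $\rho\to0$. Every $\vl$ with $k_i(\vl)\le k_i$ for all $i$ eventually
occurs in $S(\rho)$. The measure and the two-variable factors are invariant
under a common rescaling of the variables. Hence Lemma~\ref{lem:box}(i) gives
\begin{equation}\label{Jzero}
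J=\sum_\vl W(\vl)\,x^{k(\vl)}\sum_nI_n^1[1]
\prod_i\bigl(q^{k_{i-1}(\vl)-k_i(\vl)}x_i\bigr)^{n_i}.
\end{equation}
To compute $I_n^1[1]$, expand its $N$ products of factors
$\zeta(\kappa z_{i,\alpha}/z_{i+1,\beta})$ by \eqref{Cauchy}. By \eqref{orth} the
$N$ partitions must coincide, and
$I_n^1[1]=\sum_\nu p^{|\nu|}\prod_i1/(q)_{n_i-\nu'_1}$. Therefore
\[
\sum_nI_n^1[1]\,x^n=\frac{\sum_\nu p^{|\nu|}\Lambda^{\nu'_1}}{\prod_i\varphi(x_i)}
=\frac1{(p\Lambda;p)_\infty\prod_i\varphi(x_i)}.
\]
The rescaling of the $x_i$ in \eqref{Jzero} fixes $\Lambda$, so the theorem
follows from Lemma~\ref{lem:W}.
\end{proof}

\subsection{Elimination of the integral}

\begin{Lemma}\label{lem:KL}
We have $\oK\oL=(1-\Lambda)^{-1}q^\Delta$.
\end{Lemma}

\begin{proof}
Put $\delta_i=k_{i-1}-k_i$. By \eqref{tau} and \eqref{qbin}, the coefficient of
$x^{k+n}$ in $\oK\oL x^k$ is
\[
\prod_i\sum_{r=0}^{n_i}
\frac{(-1)^{n_i-r}q^{\tau(\delta_i+n_{i-1}-r)+r\delta_i}}{(q)_{n_i-r}(q)_r}
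=\prod_i(-1)^{n_i}q^{\tau(\delta_i+n_{i-1})}\frac{(q^{-n_{i-1}})_{n_i}}{(q)_{n_i}}.
\]
By \eqref{neg} this vanishes unless $n_i\le n_{i-1}$ all around the cycle, that
is, unless all $n_i$ have the same value $m$. In that case it equals
$\prod_iq^{\tau(\delta_i+m)-\tau(m)}=q^{\Delta(k)}$, because $\sum_i\delta_i=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:N} and \ref{thm:main}]
Multiplication by $\Lambda$ commutes with $\oK$ and $\oR$, while
$\oT\Lambda=p\Lambda\oT$. By Theorem~\ref{thm:res} and Lemma~\ref{lem:KL},
\[
\oT\,\oK J=\oT\,(\Lambda;p)_\infty^{-1}\,q^\Delta F
=(p\Lambda;p)_\infty^{-1}\,q^\Delta\oT F.
\]
Substitute this and Theorem~\ref{thm:res} in Theorem~\ref{thm:rec}, and cancel
$(p\Lambda;p)_\infty^{-1}$. The result is \eqref{glN-eq}.
Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:two}.
\end{proof}

\appendix

\section{Orbifolded Nekrasov factor in terms of characters}\label{app:Nek}

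We prove Lemma~\ref{lem:W} by the standard computation of the tangent character
(cf.\ \cite{NY}). Drop the congruences in \eqref{Nek}, and let
$\mathcal N_{\lambda,\mu}$ be the sum of the monomials $m$ over all the
resulting factors $[um]$. Then $\Nk^{(k)}_{\lambda,\mu}(u)$ is the product of
those $[um]$ for which the exponent of $\kappa$ in $m$ is congruent to $k$.
Summing geometric progressions, we have
\[
(1-q)\mathcal N_{\lambda,\mu}
=\sum_{j\ge i\ge1}\kappa^{j-i}q^{-\mu_i}(q^{\lambda_{j+1}}-q^{\lambda_j})
+\sum_{i\ge j\ge1}\kappa^{j-i-1}q^{\lambda_j}(q^{-\mu_i}-q^{-\mu_{i+1}}).
\]
Substitute $q^{\lambda_j}=1-\xi_j$ and $q^{-\mu_i}=1-\eta_i$. The coefficients
of $\xi_j$, $\eta_i$ and $\xi_j\eta_i$ are $\kappa^{j-1}$, $-\kappa^{-i}$ and
$\kappa^{j-i}(\kappa^{-1}-1)$, respectively. For
$\chi_\lambda=\sum_{(r,c)\in\lambda}q^{c-1}\kappa^{r-1}$ we have
$\sum_j\kappa^{j-1}\xi_j=(1-q)\chi_\lambda$ and
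$\sum_i\kappa^{1-i}\eta_i=(1-q^{-1})\chi_\mu^*$. Hence
\begin{equation}\label{char}
\mathcal N_{\lambda,\mu}=\chi_\lambda+(q\kappa)^{-1}\chi_\mu^*
-(1-q^{-1})(1-\kappa^{-1})\chi_\lambda\chi_\mu^*.
\end{equation}

Grade monomials modulo $N$ by $\deg v_j=j$, $\deg\kappa=1$, $\deg q=0$, and write
$k=k(\vl)$. The denominator in \eqref{Z} is the product of $[m]$ over the
monomials $m$ of degree zero in
$\sum_{i,j}(v_i/v_j)\mathcal N_{\lambda^{(i)},\lambda^{(j)}}$. None of them is
$1$, since by \eqref{Nek} the monomials of $\mathcal N_{\lambda,\lambda}$ free of
$\kappa$ are negative powers of $q$. By \eqref{char} their sum is
$\Theta_\vl^*$, so their number is $2\sum_ik_i$, which is even. As
$[1/u]=-u^{-1/2}(1-u)$, the reciprocal of the denominator is
\[
(\det\Theta_\vl)^{1/2}E[\Theta_\vl]
=q^{\Delta(k)/2}\prod_i(q\sigma_i)^{k_i/2}\cdot E[\Theta_\vl].
\]
By \eqref{char} with one partition empty and by \eqref{specN}, a box of color
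$i$ and content $z$ contributes to the numerator the factor
\[
[z/w_i]\,[u_{i+1}/(q\kappa z)]=(a_ib_i)^{-1/2}g_i(z).
\]
After multiplication by $\prod_i\mathsf{x}_i^{k_i}$, the term $\vl$ of $\psi$ is
thus $q^{\Delta(k)/2}W(\vl)x^k$. \qed

\section{Proof of Warnaar's identity}\label{app:War}

Multiply the right-hand side of Lemma~\ref{lem:War} by
$\prod_\alpha(1-qy_\alpha)\prod_\beta(1-\tilde y_\beta)$ and apply
\eqref{Pieri}. In the coefficient of $P_\nu(y)P_\eta(\tilde y)$, the column
lengths $\lambda'_j\in[\nu'_{j+1},\nu'_j]$ and
$\mu'_j\in[\eta'_{j+1},\eta'_j]$ vary independently. So the coefficient is
$\prod_{j\ge1}X_j$, where
\[
X_j=\sum_{l,m}(-q)^{\nu'_j-l}(-1)^{\eta'_j-m}q^{\tau(l-m)}
\qb{\nu'_j-\nu'_{j+1}}{\nu'_j-l}\qb{\eta'_j-\eta'_{j+1}}{\eta'_j-m}.
\]
Suppose that $\nu'_{j+1}=\eta'_{j+1}=e$. With $A=\nu'_j-e$, $B=\eta'_j-e$,
$r=l-e$ and $s=m-e$, we have
\[
X_j=(-1)^{A+B}q^A\sum_{r,s}\qb Ar\qb Bs(-1)^{r+s}q^{\binom r2+\binom s2-rs}.
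\]
By \eqref{qbin} the double sum equals
$\sum_s\qb Bs(-1)^sq^{\binom s2}(q^{-s})_A$. By \eqref{neg} it vanishes for
$B<A$, hence by symmetry for $A<B$, and it equals $q^{-A}(q)_A$ for $A=B$. Thus
$X_j=\delta_{AB}(q)_A$.

If $\nu\ne\eta$, the largest $j$ with $\nu'_j\ne\eta'_j$ gives $X_j=0$. If
$\nu=\eta$, then $\prod_jX_j=h_\nu$. The lemma follows from \eqref{Cauchy}. \qed

\end{document}
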